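\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem*{thmN}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Top}{\mathbf{Top}}
\DeclareMathOperator{\Agr}{Agr}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\req}{req}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\SP}{SP}

\title{A model category for wait-free reductions}
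\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that giving a concurrent system black-box solutions of simplex agreement tasks amounts to a Bousfield localization. A colorless task can be solved wait-free with a number of black boxes independent of the number of processes if and only if it has a global point in the localized homotopy category. Otherwise the number needed grows at least linearly, and a further localization says when it is finite. As a consequence, ordinary homology decides whether agreement on a simply connected complex reduces to agreement on another complex, and for suspensions Morava $K$-theory decides whether the cost is bounded. We also classify loop agreement and rendezvous tasks under reductions with any number of calls.
\end{abstract}

\maketitle
\tableofcontents

\section{Homotopy theory and the power of concurrent systems}

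Topology entered concurrency theory in two ways \cite{Gou}. The first starts from the space of states. In Pratt's higher dimensional automata \cite{Pratt}, independent actions span a cube. Gaucher \cite{Ga} organized the execution paths of such an automaton into a \emph{flow}, built a model category of flows, and singled out the \emph{branching space}, which records the choices available at a state. This made all of abstract homotopy theory available for the study of concurrent systems. One would like to know how much of that theory has an operational meaning, in the sense that it decides what a system can do.

The second way starts from the problem to be solved. Consensus is impossible in an asynchronous system whose processes may crash \cite{FLP}. The work of Borowsky and Gafni \cite{BG}, Herlihy and Shavit \cite{HS}, and Saks and Zaharoglou \cite{SZ} showed that results of this kind are topological. In particular, a \emph{colorless task} can be solved wait-free with read/write registers exactly when a certain continuous map exists \cite{HKR}.

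Most tasks are unsolvable, so one compares them by asking whether a solution of one, used as a black box, yields a solution of another \cite{GR}. Here the picture is much less complete. For set agreement boxes the answer is governed by connectivity \cite{HR97,HKR}. Herlihy and Rajsbaum \cite{HR03} classified loop agreement tasks by a group with a marked element, for reductions that call the box once. Their theorem was extended to certain tasks of higher dimension by Liu, Xu and Pan \cite{LXP}, and to parallel composites by Saraph and Herlihy \cite{SH}. A general reduction may call many boxes, feed the answers of some into others, and let different processes call them in different orders.

This paper treats general reductions. The basic boxes solve \emph{simplex agreement} on a complex $A$, written $\Agr(A)$: the processes start on vertices of $A$ and must end on a common simplex, which has to be a face of the starting simplex if there was one. Consensus and set agreement are the cases where $A$ is the boundary of a simplex. With registers alone, solvability depends on the connectivity of $A$; see \cite{AER,AR,RV} for this task and its variants.

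A colorless task $T$ is a diagram of spaces indexed by the simplices of its input complex $I$. Call it \emph{$\cA$-solvable} if this diagram receives a morphism from the terminal object in the homotopy category obtained by making the complexes in $\cA$ contractible. Let $N_\cA(T,n)\leq\infty$ be the least number of boxes $\Agr(A)$, $A\in\cA$, with which $n$ processes can solve $T$ wait-free.

\begin{thmN}[Theorem~\ref{main}]
Let $\cA$ be a finite set of nonempty complexes.
\begin{enumerate}
\item $N_\cA(T,n)$ is finite if and only if $T$ is $(\cA\cup\{\bS^{n-1}\})$-solvable.
\item If $T$ is $\cA$-solvable, then $N_\cA(T,n)$ is bounded in $n$. If not, then $N_\cA(T,n)\geq (n-\dim I)/a$ for all $n$, where $a$ depends only on $\cA$.
\end{enumerate}
\end{thmN}

In particular, boundedly many boxes $\Agr(A)$ solve $\Agr(B)$ exactly when the $A$-nullification of $B$ is contractible. This relation between spaces was studied by Bousfield \cite{Bou} and Dror Farjoun \cite{DF}. When $B$ is the suspension of a connected complex, it gives three cases (Theorems~\ref{homology} and~\ref{chromatic}).
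\begin{itemize}
\item If, over some field, the reduced homology of $B$ begins in a lower degree than that of $A$, there is no reduction for large $n$.
\item If this does not happen, but some Morava $K$-theory vanishes on $A$ and not on $B$, there is a reduction for every $n$, and it needs $\Omega(n)$ boxes.
\item In the remaining case, a bounded number of boxes is enough.
\end{itemize}
The linear growth is attained (Theorem~\ref{sharp}). The protocols of the third case come from the thick subcategory theorem of Hopkins and Smith \cite{HoS}.

The lower bounds hold for arbitrary colorless boxes and for localization at any set of maps of finite complexes (Theorem~\ref{sound}). Their proof uses the first of the two approaches above. We build a higher dimensional automaton from the protocol and compute its branching spaces. The same theorem gives the classification of loop agreement under general reductions, which differs from the one in \cite{HR03} (Theorem~\ref{rdv}).

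\section{Outline of the paper}

Section~\ref{tasks} defines tasks and protocols. Section~\ref{model} introduces the model structure. Section~\ref{cells} shows that one call to a box undoes one cell attachment, which gives all our upper bounds. Section~\ref{automaton} constructs the automaton of a protocol, and Section~\ref{branching} derives the lower bounds from its branching spaces. The two halves are put together in Section~\ref{together}. Section~\ref{agreement} compares agreement tasks, and Section~\ref{loop} compares loop agreement and rendezvous tasks. Section~\ref{why} explains a feature of the definition of a black box.

\section{Warning}

All tasks are finite and colorless, and all protocols are deterministic. Our criterion is both necessary and sufficient for agreement boxes, for the families of Corollary~\ref{every}, and for the comparisons of Section~\ref{loop}. For other boxes we prove only necessary conditions. The model categories below consist of special flows (see Section~\ref{model}), and we say nothing about T-homotopy. Their existence follows from standard results. The new content is their operational meaning. The homotopy-theoretic arguments of Section~\ref{agreement} are essentially Bousfield's.

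\section{Tasks and protocols}\label{tasks}

\subsection{Preliminaries about complexes}

A \emph{complex} is a finite abstract simplicial complex, identified with its realization. Simplices are nonempty, and a simplex is identified with the complex of its faces. A set of vertices \emph{fits in} a complex if it is empty or is one of its simplices. A subcomplex is \emph{full} if it contains every simplex whose vertices it contains. A \emph{pair} $(L,K)$ is a complex $L$ with a nonempty subcomplex $K$.

\begin{nota}
The simplex spanned by all the vertices of $A$ is $\widehat A$. The $i$-simplex is $\bD^i$ and its boundary is $\bS^{i-1}$, with $\bS^{-1}=\varnothing$. The join is denoted by $*$, so that $A*\bS^{i-1}\simeq\Sigma^iA$. Barycentric subdivision is denoted by $\sd$.
\end{nota}

Let $g:K\to Y$ be simplicial, and order the vertices of $K$. Whitehead's simplicial mapping cylinder $\Cyl(g)$ has the disjoint union of the two vertex sets as vertices. It is generated by $Y$ and by the sets $\{x_0,\dots,x_i,g(x_i),\dots,g(x_l)\}$, for $x_0<\dots<x_l$ a simplex of $K$. It contains $K$ and $Y$ as full subcomplexes. It deformation retracts onto $Y$, by a retraction equal to $g$ on $K$. Restricting $g$ to subcomplexes gives a subcomplex of $\Cyl(g)$.

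If $f:K\to Y$ is merely continuous, choose simplicial approximations $\sd^rK\to Y$ of $f$ and $\sd^rK\to K$ of the identity, and glue their cylinders along $\sd^rK$. We call the result a \emph{cylinder of $f$}. It contains $K$ and $Y$ as disjoint full subcomplexes, it deformation retracts onto $Y$, and the inclusion of $K$ is homotopic to $f$.

\subsection{Definition of a task}

\begin{defn}
Let $I$ be a nonempty complex. An \emph{$I$-complex} is a complex $Y$ with nonempty subcomplexes $Y(\sigma)$, one for each simplex $\sigma$ of $I$, increasing with $\sigma$. A continuous map $Y\to Y'$ is \emph{carried} if it sends each $Y(\sigma)$ into $Y'(\sigma)$. We regard $I$ as an $I$-complex with $I(\sigma)=\sigma$. A (colorless) \emph{task} $T=(I,Y)$ consists of $I$ and an $I$-complex $Y$.
\end{defn}

The intended meaning is that if the inputs belong to $\sigma$, the outputs must form a simplex of $Y(\sigma)$.

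\begin{defn}
The \emph{retraction task} $\Ret(L,K)$ of a pair has $I=L$ and $Y=K$, with $Y(\sigma)=\sigma$ for $\sigma\in K$ and $Y(\sigma)=K$ otherwise. The \emph{agreement task} of a nonempty complex $A$ is $\Agr(A)=\Ret(\widehat A,A)$.
\end{defn}

Thus $\Agr(\bS^{k-1})$ is $k$-set agreement on $k+1$ values. If there are at most $k$ processes, they solve it by returning their inputs.

\subsection{Protocols}

There are $n\geq1$ asynchronous deterministic processes with distinct names. They share atomic read/write registers and black boxes, which from now on are called \emph{objects}. Each object $X$ has a task $(I_X,Y_X)$ as its \emph{type}.

A process may call each object once. A call consists of an invocation, with a vertex of $I_X$, and a later response, which is a vertex of $Y_X$. An adversary chooses the schedule and the responses, subject to one rule: \emph{at each moment, if $\rho$ is the set of values passed to $X$ so far, the responses given by $X$ so far fit in $Y_X(\rho)$}. Here $Y_X(\varnothing)=\varnothing$, and $Y_X(\rho)=\widehat{Y_X}$ if $\rho$ is nonempty and not a simplex. A pending call can always be answered.

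Each process starts with an input and runs until it decides an output.

\begin{defn}
Let $Y$ and $Y'$ be $I$-complexes. A \emph{protocol from $Y$ to $Y'$} is one with the following property for every $\sigma\in I$. Each execution in which the inputs of the processes that start fit in $Y(\sigma)$ is finite, and its decisions fit in $Y'(\sigma)$. A protocol \emph{solves} $(I,Y)$ if it goes from $I$ to $Y$.
\end{defn}

An execution may stop at any moment, so this is the usual notion of wait-free solution. Protocols can be composed sequentially. An object whose invoked values always fit in its input complex can be replaced by a protocol solving its type.

\begin{nota}
For a set of tasks $\cT$, let $N_\cT(T,n)$ be the least $k$ such that some protocol for $n$ processes, with objects of types in $\cT$, solves $T$ and calls at most $k$ objects in each execution. For a set of complexes $\cA$ we write $N_\cA$ when $\cT=\{\Agr(A)\mid A\in\cA\}$, and $N_A$ when $\cA=\{A\}$.
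\end{nota}

By K\"onig's lemma, the executions of a protocol solving $T$ have bounded length. So $N_\cT(T,n)=\infty$ exactly when there is no protocol. The next fact is classical \cite{HKR}.

\begin{prop}\label{rw}
A carried map $Y\to Y'$ yields, for every $n$, a protocol from $Y$ to $Y'$ without objects.
\end{prop}

\begin{proof}
Atomic snapshots can be implemented with registers \cite{Afek}. If each process writes its vertex and then takes a snapshot, the sets of vertices seen form a chain of faces of the starting simplex. This is a protocol from $Y$ to $\sd Y$. Repeat it, and finish with a simplicial approximation $\sd^rY\to Y'$ of the given map, which is again carried.
\end{proof}

\section{The model structure}\label{model}

We refer to \cite{Hir,DF} for localization. Let $\cP$ be a set of pairs. A space $Z$ is \emph{$\cP$-local} if $\Map(L,Z)\to\Map(K,Z)$ is a weak equivalence for all $(L,K)\in\cP$. A map is a \emph{$\cP$-equivalence} if it induces a weak equivalence on derived mapping spaces into every $\cP$-local space. A space is \emph{$\cP$-acyclic} if its map to a point is a $\cP$-equivalence.

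There is a cofibrantly generated model category $\Top_\cP$ with the usual cofibrations, the $\cP$-equivalences as weak equivalences, and the $\cP$-local spaces as fibrant objects \cite[Theorem~4.1.1]{Hir}. The $\cP$-equivalences are stable under homotopy colimits and under products with a space. We use three consequences.
\begin{enumerate}
\item[(L1)] If $(Q,R)$ and $(C,\Lambda)$ are CW-pairs and $R\subset Q$ is a $\cP$-equivalence, so is $(\Lambda\times Q)\cup(C\times R)\subset C\times Q$.
\item[(L2)] Acyclic spaces are stable under retracts, finite products, suspensions and mapping cones. A fibration with acyclic fibres is a $\cP$-equivalence.
\item[(L3)] If the localization $B\to Z$ of a nonempty CW-complex is null-homotopic, then $B$ is acyclic. Indeed $[Z,Z]\to[B,Z]$ is a bijection.
\end{enumerate}

\begin{nota}
We put $\cP[n]=\cP\cup\{(\bD^n,\bS^{n-1})\}$. The $\cP[n]$-local spaces are the $\cP$-local spaces with $\pi_i=0$ for all $i\geq n-1$. A set $\cA$ of nonempty complexes stands for the set of pairs $(\widehat A,A)$, $A\in\cA$. In this case localization is called \emph{nullification}.
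\end{nota}

Let $\Top_\cP^I$ be the category of diagrams of spaces on the poset of simplices of $I$, with the projective model structure \cite[Theorem~11.6.1]{Hir}. Its weak equivalences are the objectwise $\cP$-equivalences, and its fibrant objects are the objectwise local diagrams.

A diagram $Y$ is the same thing as a flow of the following form. The states are the simplices of $I$ and one more state $\bot$. The space of execution paths from $\bot$ to $\sigma$ is $Y(\sigma)$, there is one path for each strict inclusion of simplices, and there are no others. For $\cP=\varnothing$, the weak equivalences and fibrations of diagrams are the weak S-homotopy equivalences and fibrations of \cite{Ga} between these flows.

Suppose that the cells of a CW-complex $C$ are labelled by simplices of $I$, in such a way that those with label contained in $\sigma$ form a subcomplex $C(\sigma)$. Then $C$ is a cofibrant diagram, and the inclusion of any subcomplex is a cofibration. In particular $I$ is a cofibrant replacement of the terminal diagram $\mathbf 1$.

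\begin{defn}
A task $(I,Y)$ is \emph{$\cP$-solvable} if there is a morphism $\mathbf 1\to Y$ in the homotopy category of $\Top_\cP^I$.
\end{defn}

Equivalently, there is a natural map from $I$ to a fibrant replacement of $Y$. There is then a natural map from $I$ to every fibrant diagram that receives a map from $Y$.

\begin{prop}\label{retsolv}
If $K\subset L$ is a $\cP$-equivalence, then $\Ret(L,K)$ is $\cP$-solvable. The task $\Agr(B)$ is $\cP$-solvable if and only if $B$ is $\cP$-acyclic.
\end{prop}

\begin{proof}
Replacing the value $K$ by $L$ at the simplices outside $K$ gives a weakly equivalent diagram, for which the identity of $L$ is carried. This proves the first assertion and half of the second.

Suppose that $\Agr(B)$ is $\cP$-solvable, and let $B\subset Z$ be a localization. The diagram with value $\sigma$ at $\sigma\in B$ and value $Z$ elsewhere is fibrant. So there is a map $\widehat B\to Z$ sending each simplex of $B$ into itself. Its restriction to $B$ is null-homotopic, and it is linearly homotopic to the inclusion. We conclude by (L3).
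\end{proof}

\section{Removing a cell with one call}\label{cells}

\begin{defn}
Let $Y$ be an $I$-complex and $U$ an upward closed set of simplices of $I$. Let $Y_0$ be a subcomplex of $Y$ contained in $Y(\sigma)$ for all $\sigma\in U$. Let $(L,K)$ be a pair, $f:K\to Y_0$ a continuous map and $M$ a cylinder of $f$. Put
\[Y'=Y\cup_{Y_0}M\cup_KL,\]
with $Y'(\sigma)=Y(\sigma)\cup M\cup L$ for $\sigma\in U$ and $Y'(\sigma)=Y(\sigma)$ otherwise. We call $Y'$ an \emph{elementary extension} of $Y$ along $(L,K)$.
\end{defn}

For $\sigma\in U$ we have $Y'(\sigma)\simeq Y(\sigma)\cup_fL$. For every $\sigma$, the simplices of $Y'(\sigma)$ with all their vertices in $Y$ are those of $Y(\sigma)$.

\begin{prop}\label{onecall}
Let $n$ be arbitrary.
\begin{enumerate}
\item There is a protocol from $Y'$ to $Y$ with one object of type $\Ret(L,K)$.
\item For any complex $C$, one object of type $\Ret(L,K)$ solves $\Ret(L*C,K*C)$.
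\end{enumerate}
\end{prop}

\begin{proof}
In both cases, a process that starts on a vertex of $L$ passes it to the object and moves to the response. The other processes stay where they are. This proves (2).

For (1), let $\rho\in Y'(\sigma)$ be the starting simplex. If $\rho$ is in $L$ but not in $K$, then $\sigma\in U$, every process calls, and the responses fit in $K\subset M$. Otherwise $\rho$ is in $Y\cup M$. Since $K$ is full there, the invoked values fit in $K$. So the responses are among them, and the processes end on a face of $\rho$. In both cases they end in $Y(\sigma)\cup M$ if $\sigma\in U$, and in $Y(\sigma)$ if not. The retraction $M\to Y_0$ extends by the identity to a carried map $Y\cup M\to Y$, and Proposition~\ref{rw} applies.
\end{proof}

Call a set $J$ of pairs \emph{complete for $\cP$} if its members are $\cP$-equivalences, and a space $Z$ is $\cP$-local as soon as every map $K\to Z$ with $(L,K)\in J$ extends to $L$. There are two standard examples.
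\begin{enumerate}
\item[(J1)] For any $\cP$, take triangulations of the pairs
\[\bigl(L\times\bD^i,\ (K\times\bD^i)\cup(L\times\bS^{i-1})\bigr),\qquad (L,K)\in\cP,\ i\geq0.\]
The extension property says that $\Map(L,Z)\to\Map(K,Z)$ is a trivial fibration.
\item[(J2)] For $\cP=\cA$, take the pairs $(\widehat A*\bS^{i-1},A*\bS^{i-1})$ with $A\in\cA$ and $i\geq0$. The extension property says that all maps $\Sigma^iA\to Z$ are null-homotopic. Hence $\Map_*(A,Z)$ is weakly contractible for every base point of $Z$.
\end{enumerate}

\begin{prop}\label{finite}
Let $J$ be complete for $\cP$ and let $(I,Y)$ be $\cP$-solvable. There is a finite sequence $Y=Y^0\subset\dots\subset Y^k$ of elementary extensions along members of $J$, and a carried map $I\to Y^k$.
\end{prop}

\begin{proof}
There are countably many pairs up to isomorphism, and countably many homotopy classes of maps between two complexes. So we can build an infinite sequence $Y^0\subset Y^1\subset\cdots$ in which every homotopy class of maps $K\to Y^r(\sigma)$, for $(L,K)\in J$, is used at some later stage as an attaching map, with $U=\{\sigma'\supset\sigma\}$. (If $J$ is empty, take the constant sequence.)

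Let $Z$ be the union. By compactness and homotopy extension, each $Z(\sigma)$ has the extension property for $J$. Hence $Y\to Z$ is a fibrant replacement, and there is a carried map $I\to Z$. By compactness again, it is a carried map to some $Y^k$.
\end{proof}

For the lower bounds we need the same information in another form.

\begin{cor}\label{resolution}
Let $(I,Y)$ be $\cP$-solvable. There is a complex $W\supset\widehat Y$ with subcomplexes $\Gamma(\rho)\subset W(\rho)$, defined for all nonempty sets $\rho$ of vertices of $I$ and increasing with $\rho$, such that:
\begin{enumerate}
\item[(R1)] $\Gamma(\rho)$ is contractible;
\item[(R2)] $Y(\rho)$ consists of the simplices of $W(\rho)$ with all their vertices in $Y$;
\item[(R3)] $Y(\rho)\subset W(\rho)$ is a $\cP$-equivalence.
\end{enumerate}
\end{cor}

\begin{proof}
Take a carried simplicial map $g:\sd^rI\to Y^k$, and let $W$ be the simplex spanned by the vertices of $\Cyl(g)$. For $\rho\in I$, let $\Gamma(\rho)=\sd^r\rho$ and let $W(\rho)$ be the cylinder of $g:\sd^r\rho\to Y^k(\rho)$. For the other $\rho$, where $Y(\rho)=\widehat Y$ by convention, let $\Gamma(\rho)=W(\rho)=W$.
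\end{proof}

We call these data a \emph{resolution} of the task, and we put $\Gamma(\varnothing)=W(\varnothing)=\varnothing$. A vertex of $W$ is \emph{real} if it belongs to $Y$, and \emph{virtual} otherwise.

\section{The automaton of a protocol}\label{automaton}

In this section and the next, we fix a protocol for $n$ processes that solves $T=(I,Y)$, and we put $d=\dim I$. We assume that the type of each object $X$ is $\cP$-solvable, and we fix a resolution $(W_X,\Gamma_X)$ of it.

Registers can be emulated wait-free by one snapshot memory with a component for each process. Inserting redundant writes and snapshots changes nothing. So we may assume that each \emph{step} of a process is a write to its own component, followed by either a snapshot or a call.

\subsection{Histories}

A history is a local state together with a record of how it was reached. The record is used only in the analysis.

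\begin{defn}
\emph{Histories} are defined inductively. Each has an owner, a length and a local state.
\begin{enumerate}
\item For a process $p$ and a vertex $v$ of $I$, the pair $(p,v)$ is a history of length $0$. Its local state is the initial state of $p$ with input $v$.
\item Call a set of histories \emph{linear} if it is finite, is closed under predecessors, and has at most one member of any given owner and length. Let $V$ be a linear set of undecided histories, and let $h\in V$. If the step from $h$ ends with a snapshot, let $o=\bot$. If it ends with a call to $X$, let $o$ be a vertex of $Y_X$. Then $(h,V,o)$ is a history, with \emph{predecessor} $h$ and \emph{view} $V$.
\end{enumerate}
In (2) the owner is that of $h$, and the length increases by one. The new local state results from the response $o$, or from a snapshot taken when exactly the steps from the members of $V$ have performed their writes.
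\end{defn}

No history belongs to its own view. For a set of histories $V$, let $\req_X(V)$ be the set of values passed to $X$ by the steps from the members of $V$.

\begin{defn}
A linear set $H$ is \emph{coherent} if:
\begin{enumerate}
\item[(H1)] the views of its members are subsets of $H$, totally ordered by inclusion;
\item[(H2)] for each such view $V$ and each $X$, the responses of $X$ recorded by the members of $H$ with view contained in $V$ fit in $Y_X(\req_X(V))$.
\end{enumerate}
\end{defn}

\begin{prop}\label{realize}
Let $H$ be coherent, with inputs fitting in $I$. There is an execution in which the processes go through exactly the local states of $H$, and every $X$ with $\req_X(H)\neq\varnothing$ is called. There are only finitely many such $H$.
\end{prop}

\begin{proof}
Let $V_1\subsetneq\dots\subsetneq V_r$ be the views, and put $V_0=\varnothing$. We use a block schedule, as in \cite{BG,SZ}. Start the processes that occur in $H$. At stage $i$, first perform the writes and invocations of the steps from the members of $V_i\setminus V_{i-1}$. Then complete the steps $(h,V_i,o)\in H$.

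A non-initial member of $V_i$ has a view that is comparable with $V_i$ and does not contain it. This view is some $V_j$ with $j<i$, so the member has been reached before stage $i$. If $(h,V_i,o)\in H$, the step from $h$ has begun because $h\in V_i$, and it is still pending because $H$ is linear. When it is completed, the writes and invocations made are those of $V_i$. So snapshots return the prescribed values, and responses are legal by (H2). After stage $r$, let all remaining undecided processes write and invoke.

The number $r$ is bounded, since executions have bounded length. By induction on $i$, there are finitely many possibilities for the histories reached by stage $i$.
\end{proof}

\subsection{States and cubes}

We separate the choice of a value by the adversary from its delivery to a process. An \emph{event} is a history, or a vertex of $I$ (an \emph{input offer}), or a pair $(X,w)$ with $w$ a vertex of $W_X$ (an \emph{offer of $X$}). For a set of events $c$, let $H(c)$ be its set of histories, $\sigma(c)$ its set of input offers, and $\tau_X(c)$ the set of vertices offered by $X$. Put $\rho_X(c)=\req_X(H(c))$.

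\begin{defn}
A \emph{state} is a set of events $c$ such that:
\begin{enumerate}
\item[(S1)] $H(c)$ is coherent, and $\sigma(c)$ is a simplex of $I$ containing its inputs;
\item[(S2)] for each $X$, the set $\tau_X(c)$ fits in $W_X(\rho_X(c))$ and contains the responses of $X$ recorded in $H(c)$.
\end{enumerate}
A state is \emph{final} if it contains a decided history. An object with $\rho_X(c)\neq\varnothing$ is \emph{waiting} if $\tau_X(c)$ is empty, \emph{open} if $\tau_X(c)$ contains a real vertex, and \emph{held} otherwise. Let $u(c)$ be the number of open objects.
\end{defn}

By Proposition~\ref{realize} there are finitely many states. We treat two situations together. Each comes with a set of pairs $\cQ$ and a \emph{budget} $D$.
\begin{enumerate}
\item[(I)] There is no further hypothesis. We put $\cQ=\cP[n]$ and $D(c)=\infty$.
\item[(II)] Each $W_X$ has at most $a$ vertices, each execution calls at most $k$ objects, and $d+ak<n$. We put $\cQ=\cP$ and $D(c)=d+a\,u(c)$.
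\end{enumerate}
In situation (II), Proposition~\ref{realize} gives $u(c)\leq k$, so $D(c)\leq n-1$.

\begin{defn}
A \emph{cube} is a pair $(c,E)$ of disjoint sets of events such that:
\begin{enumerate}
\item[(C0)] $c\cup E'$ is a state for every $E'\subset E$;
\item[(C1)] if $\tau_X(c)=\varnothing$, then $\tau_X(E)$ fits in $\Gamma_X(\rho_X(c))$;
\item[(C2)] $E$ has at most $D(c)$ elements, not counting the offers of objects that are not open in $c$.
\end{enumerate}
Its \emph{bottom} is $c$ and its \emph{label} is $\sigma(c\cup E)$. Its \emph{faces} are the pairs $(c\cup E_1,E_2)$, for disjoint subsets $E_1$ and $E_2$ of $E$. A face is \emph{far} if $E_1\neq\varnothing$.
\end{defn}

Faces inherit (C0) and (C1). They also inherit (C2): each object opened by $E_1$ adds at most $a$ events to the count, and adds $a$ to the budget. So the cubes form a finite cubical complex $\K$, the \emph{automaton of the protocol}. We realize it with one coordinate for each event. On $(c,E)$, the coordinates in $c$ equal $1$, those in $E$ range over $[0,1]$, and the others vanish. The labels make $\K$ a cofibrant diagram.

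\begin{nota}
For a complex $\Lambda$, let $C\Lambda$ be the space of functions from its vertices to $[0,1]$ whose support fits in $\Lambda$. By radial projection we identify $\Lambda$ with the subspace where some coordinate equals $1$. Then $C\Lambda$ is the cone on $\Lambda$, and $\Lambda$ is divided into cubes $[\tau,\tau']$ indexed by the inclusions $\tau\subset\tau'$ of simplices.
\end{nota}

Let $\K_0$ be the subcomplex of cubes with final bottom.

\begin{prop}\label{ends}
There are natural maps $I\to\K$ and $\K_0\to Y$.
\end{prop}

\begin{proof}
For simplices $\tau\subset\tau'$ of $I$, the pair $(\tau,\tau'\setminus\tau)$ of sets of input offers is a cube, since $|\tau'\setminus\tau|\leq d$. These cubes form a copy of $I$.

For a cube $(c,E)$ of $\K_0$, the decisions in $c\cup E$ form a simplex of $Y(\sigma(c\cup E))$, by Proposition~\ref{realize} and the correctness of the protocol. Passing to a face of the cube replaces this simplex by one of its faces. By induction on the dimension, we can map each cube into its simplex.
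\end{proof}

\section{The branching spaces of the automaton}\label{branching}

We now extend maps from $\K_0$ to $\K$, going backwards in time. The method is the Morse theory of Bestvina and Brady \cite{BB}, used in the spirit of the valency argument of \cite{FLP}.

The \emph{branching complex} $\Lambda_c$ of a state $c$ has as simplices the nonempty $E$ such that $(c,E)$ is a cube. It is the cubical counterpart of the branching space of \cite{Ga}. The cubes with bottom $c$ make up a copy of $C\Lambda_c$, and their far faces make up $\Lambda_c$. If $\Lambda$ is a complex of events and $\sigma\supset\sigma(c)$, we write $\Lambda(\sigma)$ for the subcomplex of simplices whose input offers are in $\sigma$.

\begin{prop}\label{colours}
Let some of the vertices of a complex $\Lambda$ be coloured by $1,\dots,n$, so that no edge joins two vertices of the same colour. Suppose that each colour $p$ has a vertex $e_p$ that can be added to every simplex without the colour $p$. Then $\Lambda$ is $(n-2)$-connected.
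\end{prop}

\begin{proof}
For $n=1$ this says that $\Lambda$ is nonempty. For $n>1$, let $\Lambda'$ be the subcomplex of simplices without the colour $n$. Then $\Lambda$ is obtained from the contractible complex $e_n*\Lambda'$ by attaching a cone on the link of each other vertex of colour $n$. These links satisfy the hypothesis for $n-1$ colours, so they are $(n-3)$-connected. Hence $\Lambda$ is homotopy equivalent to a wedge of $(n-2)$-connected suspensions.
\end{proof}

\begin{prop}\label{extend}
Every natural map from $\K_0$ to a fibrant object of $\Top_\cQ^I$ extends to $\K$.
\end{prop}

\begin{proof}
Fix an order on the objects. We divide the non-final states into classes. If no object is held in $c$, the class of $c$ is $\{c\}$. Otherwise let $X$ be the first held object. No response of $X$ is recorded in $c$, by (S2). So we get a state if we replace $\tau_X(c)$ by any simplex of $W_X(\rho_X(c))$. The class of $c$ consists of the states obtained in this way from simplices with only virtual vertices.

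The \emph{rank} of the class is $(u,v,w)$, ordered lexicographically. Here $u=u(c)$, $v$ is the number of objects that are open or held, and $w$ is the number of events of $c$ other than the offers of its first held object. Let $c'\supsetneq c$ be a non-final state. Neither $u$ nor $v$ decreases from $c$ to $c'$. If both are unchanged, the held objects are the same, and then either $c'$ is in the class of $c$ or $w$ increases. So $c'$ is in the class of $c$ or has higher rank.

List the classes in an order of non-increasing rank. Let $\K_i$ consist of $\K_0$ and the cubes with bottom in one of the first $i$ classes. By the last paragraph, $\K_i$ is a subcomplex. It suffices to show that each cofibration $\K_{i-1}\subset\K_i$ is an objectwise $\cQ$-equivalence or has a natural retraction. Let $c$ be in the $i$th class. Nothing is added at $\sigma$ unless $\sigma\supset\sigma(c)$, which we now assume.

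\smallskip
\emph{Case 1: some object is held.} Let $X$ be the first one, let $b$ be $c$ without the offers of $X$, and put $Q=W_X(\rho_X(c))$. We identify simplices of $Q$ with sets of offers of $X$.

Suppose that $(c',E)$ is a cube, that $c'$ is in the class of $c$, and that $E$ contains no offer of $X$. We claim that
\[\bigl(b\cup\tau,\ E\cup(\tau'\setminus\tau)\bigr)\]
is a cube for all simplices $\tau\subset\tau'$ of $Q$. The object $X$ is held in each state $c'\cup E'$ with $E'\subset E$, so its offers there can be replaced by any simplex of $Q$. This gives (C0). Condition (C1) does not involve $X$. If $\tau$ has no real vertex, the count and the budget in (C2) are unchanged. If it has one, the count grows by at most $a$ and the budget by $a$. This proves the claim.

Hence the complex $\Lambda$ of these sets $E$ does not depend on $c'$, and $C\Lambda\times Q$ is a subcomplex of $\K$. By (S2) it contains every cube with bottom in the class. Let $R\subset Q$ be the subspace where some real coordinate equals $1$. The cubes of $C\Lambda\times Q$ with bottom outside the class are those of $(\Lambda\times Q)\cup(C\Lambda\times R)$. Such a bottom has more open objects than $c$, or strictly contains a member of the class. So these cubes are in $\K_{i-1}$. Therefore $\K_{i-1}(\sigma)\subset\K_i(\sigma)$ is a pushout of
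\[\bigl(\Lambda(\sigma)\times Q\bigr)\cup\bigl(C\Lambda(\sigma)\times R\bigr)\subset C\Lambda(\sigma)\times Q.\]
Scaling the virtual coordinates to $0$ deforms $R$ onto $Y_X(\rho_X(c))$, by (R2). So $R\subset Q$ is a $\cP$-equivalence by (R3), and (L1) applies.

\smallskip
\emph{Case 2: no object is held, and some object $X$ is waiting.} The offers of $X$ are not counted in (C2). No history $e$ that is a vertex of $\Lambda_c$ records a response of $X$, because $c\cup\{e\}$ satisfies (S2). So the only condition on the offers of $X$ in a cube $(c,E)$ is (C1), and it is independent of the rest of $E$. Thus $\Lambda_c(\sigma)$ is the join of $\Gamma_X(\rho_X(c))$ with another complex. It is contractible by (R1), and attaching a cone on it is a homotopy equivalence.

\smallskip
\emph{Case 3: every object with $\rho_X(c)\neq\varnothing$ is open.} Let $\widetilde\Lambda$ be the complex of nonempty $E$ such that $(c,E)$ satisfies (C0) and (C1). All offers of objects in such an $E$ come from open objects, so (C1) is vacuous. Colour each history by its owner. By linearity, no edge of $\widetilde\Lambda$ joins two histories of the same colour.

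For each process $p$ we define an event $e_p$. If $p$ has no history in $c$, let $e_p=(p,v)$ with $v\in\sigma(c)$. Otherwise let $h$ be its longest history. All histories in $c$ are undecided, so we may put $e_p=(h,H(c),o)$. Here $o=\bot$ for a snapshot, and $o$ is a real vertex of $\tau_X(c)$ for a call to $X$.

Let $E$ fit in $\widetilde\Lambda$ and contain no history of $p$. We check that $c\cup E\cup\{e_p\}$ is a state. Linearity, (S2) and the condition on inputs are clear. If $e_p$ is initial, nothing else is needed. Otherwise, note that $c\cup\{e\}$ is a state for each history $e\in E$. So the view of $e$ is contained in $H(c)$, and a response of $X$ recorded by $e$ lies in $\tau_X(c)$. The first fact gives (H1). Condition (H2) is unaffected by $e_p$ for views other than $H(c)$. For the view $H(c)$, all recorded responses of $X$ are real vertices of $\tau_X(c)$, so they fit in $Y_X(\rho_X(c))$ by (R2).

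The same check applies to the subsets of $E$, so $E\cup\{e_p\}\in\widetilde\Lambda$. By Proposition~\ref{colours}, $\widetilde\Lambda(\sigma)$ is $(n-2)$-connected.

In situation (I), $\Lambda_c=\widetilde\Lambda$. An $(n-2)$-connected complex is $\cP[n]$-acyclic, so attaching a cone on it is a $\cQ$-equivalence.

In situation (II), put $D=D(c)$. Every event is counted in (C2), so $\Lambda_c$ is the $(D-1)$-skeleton of $\widetilde\Lambda$. If $E\in\widetilde\Lambda$ has at most $D+1$ elements, the far faces of $(c,E)$ have dimension at most $D$. They satisfy (C2), and so they are cubes of $\K_{i-1}$. In this way the $D$-skeleton of $\widetilde\Lambda(\sigma)$ is embedded in $\K_{i-1}(\sigma)$. This skeleton is $(D-1)$-connected, since $D\leq n-1$. The cubes with bottom $c$ have dimension at most $D$. So we can extend the inclusion of $\Lambda_c$ over them by induction on the dimension, sending a cube with label $\sigma$ into the $D$-skeleton of $\widetilde\Lambda(\sigma)$. This gives a natural retraction $\K_i\to\K_{i-1}$.
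\end{proof}

\begin{thm}\label{sound}
Let $\cP$ be a set of pairs, $\cT$ a set of $\cP$-solvable tasks, and $T=(I,Y)$ a task.
\begin{enumerate}
\item If $N_\cT(T,n)<\infty$, then $T$ is $\cP[n]$-solvable.
\item Let $\cT$ be finite. There is $a\geq1$, depending only on $\cT$ and $\cP$, such that $T$ is $\cP$-solvable as soon as $\dim I+a\,N_\cT(T,n)<n$ for one value of $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a resolution of each member of $\cT$. In (2), let $a$ bound their numbers of vertices. A protocol as in (1) or (2) puts us in situation (I) or (II) respectively. Let $Y\to Z$ be a fibrant replacement in $\Top_\cQ^I$. By Propositions~\ref{ends} and~\ref{extend}, the composite $\K_0\to Y\to Z$ extends to $\K$. Its restriction to $I$ shows that $T$ is $\cQ$-solvable.
\end{proof}

\section{Reductions and the model structure}\label{together}

\begin{thm}\label{main}
Let $\cA$ be a finite set of nonempty complexes. There is $a\geq1$ such that, for every task $T=(I,Y)$:
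\begin{enumerate}
\item $N_\cA(T,n)<\infty$ if and only if $T$ is $\cA[n]$-solvable;
\item if $T$ is $\cA$-solvable, then $N_\cA(T,n)$ is bounded independently of $n$;
\item if $T$ is not $\cA$-solvable, then $N_\cA(T,n)\geq(n-\dim I)/a$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The tasks $\Agr(A)$, $A\in\cA$, are $\cA$-solvable by Proposition~\ref{retsolv}. So Theorem~\ref{sound} gives (3) and the direct implication of (1).

For (2), apply Proposition~\ref{finite} with the set (J2). Proposition~\ref{rw} gives a protocol from $I$ to $Y^k$ without objects. The two parts of Proposition~\ref{onecall} give a protocol from $Y^r$ to $Y^{r-1}$ with one object $\Agr(A)$. Hence $N_\cA(T,n)\leq k$ for every $n$.

For the converse in (1), apply (2) to $\cA\cup\{\bS^{n-1}\}$, and recall that $n$ processes solve $\Agr(\bS^{n-1})$ without objects.
\end{proof}

Every localization at a set of pairs has an interpretation of the same kind.

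\begin{cor}\label{every}
Let $J$ be complete for $\cP$. A task is $\cP$-solvable if and only if some finite collection of objects of types $\Ret(L,K)$, $(L,K)\in J$, suffices to solve it for every $n$.
\end{cor}

\begin{proof}
One implication follows from Propositions~\ref{finite}, \ref{rw} and~\ref{onecall}(1). The other follows from Proposition~\ref{retsolv} and Theorem~\ref{sound}(2).
\end{proof}

Theorem~\ref{main} and Proposition~\ref{retsolv} together give the following.

\begin{cor}\label{acyclic}
Let $A$ and $B$ be nonempty complexes. Then $N_A(\Agr(B),n)$ is finite if and only if $B$ is $\{A,\bS^{n-1}\}$-acyclic. It is bounded in $n$ if and only if $B$ is $A$-acyclic.
\end{cor}

\section{Comparison of agreement tasks}\label{agreement}

\subsection{Reminder about acyclic spaces}

All homology theories are reduced. For a prime field $F$, let $c_F(A)$ be the least $i$ with $H_i(A;F)\neq0$, or $\infty$ if there is none. We write $c_p$ for $c_{\F_p}$. By a Morava $K$-theory we mean $K(h)$ with $h\geq1$, at any prime. We use two published results.

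\begin{thm}[Bousfield's key lemma {\cite[Theorem~5.3]{Bou}}]\label{key}
Let $C$ and $Z$ be connected pointed CW-complexes. Suppose that $\Map_*(C,Z)$ is homotopically discrete and that $\pi_1Z$ acts trivially on its components. Then $\Map_*(\SP^\infty C,Z)\to\Map_*(C,Z)$ is a weak equivalence.
\end{thm}

Here $\SP^\infty C\simeq\prod_iK(H_iC,i)$ by the Dold--Thom theorem.

\begin{thm}[Hopkins--Smith \cite{HoS}; see {\cite[\S9]{Bal}} for the integral form]\label{thick}
Let $A$ and $B$ be finite spectra. Consider homology with coefficients in the prime fields, and all Morava $K$-theories. If each of these theories that vanishes on $A$ vanishes on $B$, then $B$ is obtained from $A$ by finitely many shifts, cofibres and retracts.
\end{thm}

If $A$ is disconnected, it has $\bS^0$ as a retract, and every nonempty space is $A$-acyclic. So we may assume that $A$ is connected whenever we have to prove acyclicity.

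\begin{prop}\label{EM}
Let $G$ be a finitely generated abelian group and $j\geq1$. Suppose that $c_p(A)\leq j$ whenever $G$ has $p$-torsion, and that $c_\Q(A)\leq j$ if $G$ is infinite. Then $K(G,j)$ is $A$-acyclic.
\end{prop}

\begin{proof}
If a connected CW-complex $C$ is acyclic, so is $\SP^\infty C$ by Theorem~\ref{key}, and so are its retracts $K(H_iC,i)$.

If $i=c_\Q(A)$ is finite, then $\Z$ is a summand of $H_iA$, so $K(\Z,i)$ is acyclic. If $i=c_p(A)$ is finite, then $H_iA/p\neq0$ by the universal coefficient theorem. The mapping cone of multiplication by $p$ on $K(H_iA,i)$ is acyclic, and its $i$th homology group is $H_iA/p$. So $K(\Z/p,i)$ is acyclic.

By (L2), path fibrations allow us to raise the degree, and extensions and products then give $K(G,j)$.
\end{proof}

\subsection{Existence of a reduction}

\begin{thm}\label{homology}
Let $A$ be a nonempty complex and $B$ a simply connected complex. Then $n$ processes can solve $\Agr(B)$ with objects $\Agr(A)$ if and only if
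\[c_F(B)\geq\min(c_F(A),n-1)\]
for every prime field $F$.
\end{thm}

\begin{proof}
We use Corollary~\ref{acyclic}. For $i<\min(c_F(A),n-1)$, the space $K(F,i)$ is $\{A,\bS^{n-1}\}$-local. So if $B$ is acyclic, then $H^i(B;F)=0$.

Conversely, assume the inequalities, and let $2\leq j\leq n-2$. By Serre's theory of classes of abelian groups, $\pi_jB$ is finitely generated, $c_p(B)\leq j$ if it has $p$-torsion, and $c_\Q(B)\leq j$ if it is infinite. Since $j<n-1$, the same bounds hold for $A$. So $K(\pi_jB,j)$ is $A$-acyclic by Proposition~\ref{EM}. By (L2), the $(n-2)$nd Postnikov section of $B$ is $A$-acyclic. The map from $B$ to this section is an $\bS^{n-1}$-equivalence.
\end{proof}

This criterion can be read off from the integral homology of $A$ and $B$, so it is decidable.

\subsection{Cost of a reduction}

For suspensions with finite $p$-primary homology, the acyclicity criterion in the next proof is \cite[Theorem~9.15]{Bou}. We give the argument in the generality that we need.

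\begin{thm}\label{chromatic}
Let $A$ be a nonempty complex, and let $B$ be a complex homotopy equivalent to the suspension of a connected complex. Then $N_A(\Agr(B),n)$ is bounded in $n$ if and only if:
\begin{enumerate}
\item[(a)] $c_F(B)\geq c_F(A)$ for every prime field $F$, and
\item[(b)] every Morava $K$-theory that vanishes on $A$ vanishes on $B$.
\end{enumerate}
If \textup{(a)} holds and \textup{(b)} fails, it is finite for every $n$ and grows at least linearly.
\end{thm}

\begin{proof}
Suppose that $B$ is $A$-acyclic. Then (a) follows from Theorem~\ref{homology}. If $K(h)$ vanishes on $A$, the spaces of the $\Omega$-spectrum $K(h)$ are $A$-local, so $K(h)$ vanishes on $B$. (For these theories, homology and cohomology vanish together.)

Conversely, assume (a) and (b), with $A$ connected. Consider the finite spectra that are shifts of suspension spectra of $A$-acyclic finite complexes. By Freudenthal's theorem, stable maps and homotopies between finite complexes are realized after finitely many suspensions. So by (L2) this class is closed under shifts, cofibres and retracts. By Theorem~\ref{thick} it contains $\Sigma^\infty B$. Hence $\Sigma^rB$ is $A$-acyclic for some $r$.

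We descend on $r$. Let $C=\Sigma^jB$ with $j\geq0$, and suppose that $\Sigma C$ is acyclic. Let $C\to Z$ be the nullification. It is obtained by attaching cones on connected spaces, so $Z$ is simply connected. Since $C$ is a suspension, $\Map_*(C,Z)$ is a loop space. Its own loop space $\Map_*(\Sigma C,Z)$ is weakly contractible, so it is homotopically discrete. By Theorem~\ref{key}, $C\to Z$ factors up to homotopy through $\SP^\infty C$. The latter is a finite product of spaces $K(H_iC,i)$, which are acyclic by (a) and Proposition~\ref{EM}. So $C\to Z$ is null-homotopic, and $C$ is acyclic by (L3).

The last assertion follows from Theorems~\ref{homology} and~\ref{main}.
\end{proof}

\begin{cor}
For a nonempty complex $A$ and $k\geq1$, the following are equivalent:
\begin{enumerate}
\item $k+1$ processes can solve $k$-set agreement with objects $\Agr(A)$;
\item a fixed number of these objects solves it for any number of processes;
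\item $H_i(A;\Q)\neq0$ for some $i<k$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (1). If (3) fails, then $K(\Q,k-1)$ is $\{A,\bS^k\}$-local and receives an essential map from $\bS^{k-1}$, so (1) fails.

Assume (3). We must show that $\bS^{k-1}$ is $A$-acyclic. For $k=1$, the complex $A$ is disconnected. For $k=2$, apply Proposition~\ref{EM} to $\bS^1=K(\Z,1)$. For $k\geq3$, apply Theorem~\ref{chromatic}. We have $c_F(A)\leq c_\Q(A)\leq k-1$, and no Morava $K$-theory vanishes on a finite complex with nonzero rational homology \cite[Theorem~2.11]{Rav}.
\end{proof}

\subsection{The linear bound is attained}

Fix a prime and $h\geq1$. By the periodicity theorem \cite{HoS}, there is a simply connected complex $B$ with $K(h)_*B\neq0$, and a map $v:\Sigma^qB\to B$ with $q>0$ that induces an isomorphism on $K(h)_*$. For $h=1$ one can take the Adams map of a Moore space.

\begin{thm}\label{sharp}
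Let $A$ be a complex homotopy equivalent to the mapping cone of $v$. There is $a\geq1$ such that, for all $n$,
\[\frac{n-\dim\widehat B}{a}\leq N_A(\Agr(B),n)\leq\Bigl\lceil\frac nq\Bigr\rceil.\]
\end{thm}

\begin{proof}
The theory $K(h)$ vanishes on $A$ and not on $B$. So $B$ is not $A$-acyclic, and Theorem~\ref{main} gives the lower bound.

Put $j=\lceil n/q\rceil$, and let $C_i$ be the mapping cone of $v^i:\Sigma^{iq}B\to B$. Then $C_0$ is contractible, and there are cofibre sequences $\Sigma^{iq}A\to C_{i+1}\to C_i$. We perform elementary extensions of $\Agr(B)$, taking for $U$ the simplices of $\widehat B$ outside $B$. One extension along $(B*\bD^{jq},B*\bS^{jq-1})$ turns $B$ into $C_j$, up to homotopy. Extensions along $(\widehat A*\bS^{iq-1},A*\bS^{iq-1})$, for $i=j-1,\dots,0$, then produce $C_{j-1},\dots,C_0$. The inclusion of $B$ in the last complex extends to $\widehat B$, and any such extension is carried.

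By Propositions~\ref{rw} and~\ref{onecall}, $\Agr(B)$ is solved with $j$ objects $\Agr(A)$ and one object $\Agr(\bS^{jq-1})$. The last object is not needed, because $n\leq jq$.
\end{proof}

\section{Loop agreement and rendezvous}\label{loop}

\begin{defn}
Let $m\geq1$. Let $K$ be a connected complex of dimension at most $m+1$, containing a subdivision $\Theta$ of $\bS^m$ as a subcomplex. Let $\lambda:\bS^m\to K$ be the inclusion. The \emph{rendezvous task} $(K,\lambda)$ of degree $m$ has $I=\bD^{m+1}$ and $Y(I)=K$. For a proper face $\sigma$ of $I$, the complex $Y(\sigma)$ is the part of $\Theta$ that subdivides $\sigma$. For $m=1$ this is \emph{loop agreement}.
\end{defn}

Let $L$ be obtained from $K$ by attaching the simplicial cylinder of the identity of $\Theta$ along one end, and a cone on the other end. Thus $L\simeq K\cup_\lambda\bD^{m+1}$.

\begin{prop}\label{rdvret}
One object of type $(K,\lambda)$ solves $\Ret(L,K)$, for every $n$.
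\end{prop}

\begin{proof}
A process on a vertex of $K$ keeps it. A process on the second copy of a vertex $y$ of $\Theta$ calls the object with a vertex of the smallest face of $I$ containing $y$. A process on the apex calls it with any vertex.

If the starting simplex has vertices both inside and outside $K$, it lies over a simplex of $\Theta$ contained in a proper face $\sigma$. Then the kept vertices fit in $Y(\sigma)$, and so do the responses. Take two copies $K_0$ and $K_1$ of $K$, for kept vertices and for responses. In all cases the processes end on a simplex of
\[K^+=K_0\cup K_1\cup\bigcup_{\sigma\neq I}Y(\sigma)_0*Y(\sigma)_1.\]
Map $K^+$ to $K$ by the identity on each copy, and on each join by taking convex combinations in the face $\sigma$. Make $K^+$ an $L$-complex, with value $\rho_0$ at $\rho\in K$ and value $K^+$ elsewhere. The map is carried, so Proposition~\ref{rw} completes the protocol.
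\end{proof}

Say that a space $Z$ \emph{kills} $(K,\lambda)$ if $f\lambda$ is null-homotopic for every $f:K\to Z$. An \emph{$m$-type} is a space with $\pi_i=0$ for $i>m$.

\begin{thm}\label{rdv}
Let $T=(K,\lambda)$ and $T'=(K',\lambda')$ be rendezvous tasks of degree $m$, and let $n\geq m+2$. The following are equivalent:
\begin{enumerate}
\item $n$ processes can solve $T'$ with objects of type $T$;
\item a fixed number of objects of type $T$ solves $T'$ for any number of processes;
\item every $m$-type that kills $T$ kills $T'$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1).

Assume (1), and put $\cP=\{(L,K)\}$. The task $T$ is $\cP$-solvable, since $\lambda$ extends to a map $I\to L$. By Theorem~\ref{sound}, $T'$ is $\cP[n]$-solvable. Let $Z$ be an $m$-type that kills $T$. The fibre of $\Map(L,Z)\to\Map(K,Z)$ over $f$ is the space of null-homotopies of $f\lambda$. It is nonempty, hence equivalent to $\Omega^{m+1}Z$, which is weakly contractible. Since $n-1>m$, the space $Z$ is $\cP[n]$-local. Given $f':K'\to Z$, use it to replace the value $K'$ of the diagram of $T'$ by $Z$. The new diagram is fibrant, so it receives a natural map from $I$. This is a map $\bD^{m+1}\to Z$ equal to $f'\lambda's$ on the boundary, where $s:\bS^m\to\bS^m$ sends each face into itself. As $s$ is homotopic to the identity, $f'\lambda'$ is null-homotopic. This proves (3).

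Assume (3). As in Proposition~\ref{finite}, build a sequence of elementary extensions of $T'$ along $(L,K)$, with $U=\{I\}$, such that every map from $K$ to the union $K'_\infty$ extends to $L$. Then $K'_\infty$ kills $T$. Let $Z$ be its $m$th Postnikov section. Since $\dim K\leq m+1$, every map $K\to Z$ lifts to $K'_\infty$ up to homotopy. So $Z$ kills $T$, and hence $T'$. Therefore $\lambda'$ is null-homotopic in $Z$, in $K'_\infty$, and in some finite stage. A null-homotopy is a carried map from $I$ to that stage. Propositions~\ref{rw}, \ref{onecall} and~\ref{rdvret} give (2).
\end{proof}

Let $m=1$, and write $\pi_1K=\langle x_1,\dots,x_g\mid r_1,\dots,r_l\rangle$, with $\lambda$ represented by a word $w$. Associate with $T$ the quasi-identity
\[\forall x_1,\dots,x_g\quad(r_1=\dots=r_l=1\ \Longrightarrow\ w=1).\]
A group $G$ satisfies it exactly when $K(G,1)$ kills $T$.

\begin{cor}
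For three or more processes, one loop agreement task solves another if and only if every group satisfying the quasi-identity of the first satisfies that of the second.
\end{cor}

For example, let $T_r$ be a loop agreement task with fundamental group $\Z/r$ generated by the loop. By \cite{HR03}, a single call to $T_r$ followed by a read/write protocol solves $T_s$ exactly when $s$ divides $r$. With several calls, $T_r$ solves $T_s$ exactly when every prime factor of $s$ divides $r$.

\section{Why are calls not atomic?}\label{why}

A call lasts from its invocation to its response, and calls may overlap. This is all that one can assume of an unknown protocol used as a subroutine.

If calls were atomic, the power of $\Agr(A)$ would not be a homotopy invariant of $A$. Let $A$ be the path with vertices $0,1,2,3$, and let two processes call the object with $0$ and $3$ respectively. The first caller receives its own value. The second receives the same value or a neighbour of it. So both learn which call came first, and they can solve consensus. Yet $A$ is contractible, and $\Agr(A)$ has a protocol without objects.

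\section{Concluding discussion}

Order the agreement tasks by reductions of bounded cost. By Corollary~\ref{acyclic}, the resulting hierarchy is the poset of nullity classes of nonempty finite complexes. The set agreement hierarchy is the chain formed by the spheres, whose nullifications are the Postnikov sections. Fixing the number of processes adds one more Postnikov section. For simply connected $B$ this removes all information except the numbers $c_F(B)$. The chromatic information reappears in the growth of the cost with $n$.

Two analogies should be acknowledged. Swan \cite{Swan} treats Turing oracles as nullifications in homotopy type theory. The contrast between Theorems~\ref{homology} and~\ref{chromatic} resembles the one between finite-dimensional and arbitrary compacta in Dranishnikov's extension theory; see \cite{Dyd}.

Theorem~\ref{sound} applies to every colorless object, but we do not know whether its converse does.

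\begin{qu}
For which tasks $T$ is the following true for all $T'$? If $T'$ is $\cP$-solvable for every $\cP$ for which $T$ is, then $N_{\{T\}}(T',n)$ is bounded in $n$.
\end{qu}

\begin{thebibliography}{99}

\bibitem{Afek} Y.~Afek, H.~Attiya, D.~Dolev, E.~Gafni, M.~Merritt and N.~Shavit, \emph{Atomic snapshots of shared memory}, J. ACM 40 (1993), 873--890.

\bibitem{AR} A.~Albert and S.~Rajsbaum, \emph{Solving approximate agreement on continuous and discrete spaces}, arXiv:2606.23260.

\bibitem{AER} D.~Alistarh, F.~Ellen and J.~Rybicki, \emph{Wait-free approximate agreement on graphs}, arXiv:2103.08949.

\bibitem{Bal} P.~Balmer, \emph{Spectra, spectra, spectra: tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. 10 (2010), 1521--1563.

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

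\bibitem{BG} E.~Borowsky and E.~Gafni, \emph{Generalized FLP impossibility result for $t$-resilient asynchronous computations}, Proc. STOC 1993, 91--100.

\bibitem{Bou} A.~K. Bousfield, \emph{Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. 7 (1994), 831--873.

\bibitem{DF} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Dyd} J.~Dydak, \emph{Extension theory of infinite symmetric products}, arXiv:math/0404332.

\bibitem{FLP} M.~Fischer, N.~Lynch and M.~Paterson, \emph{Impossibility of distributed consensus with one faulty process}, J. ACM 32 (1985), 374--382.

\bibitem{GR} E.~Gafni and S.~Rajsbaum, \emph{Distributed programming with tasks}, Proc. OPODIS 2010.

\bibitem{Ga} P.~Gaucher, \emph{A model category for the homotopy theory of concurrency}, Homology Homotopy Appl. 5 (2003), 549--599.

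\bibitem{Gou} E.~Goubault, \emph{Geometry and concurrency: a user's guide}, Math. Structures Comput. Sci. 10 (2000), 411--425.

\bibitem{HKR} M.~Herlihy, D.~Kozlov and S.~Rajsbaum, \emph{Distributed computing through combinatorial topology}, Morgan Kaufmann, 2013.

\bibitem{HR97} M.~Herlihy and S.~Rajsbaum, \emph{The decidability of distributed decision tasks}, Proc. STOC 1997, 589--598.

\bibitem{HR03} M.~Herlihy and S.~Rajsbaum, \emph{A classification of wait-free loop agreement tasks}, Theoret. Comput. Sci. 291 (2003), 55--77.

\bibitem{HS} M.~Herlihy and N.~Shavit, \emph{The topological structure of asynchronous computability}, J. ACM 46 (1999), 858--923.

\bibitem{Hir} P.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{HoS} M.~Hopkins and J.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.

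\bibitem{LXP} X.~Liu, Z.~Xu and J.~Pan, \emph{Classifying rendezvous tasks of arbitrary dimension}, Theoret. Comput. Sci. 410 (2009), 2162--2173.

\bibitem{Pratt} V.~Pratt, \emph{Modeling concurrency with geometry}, Proc. POPL 1991, 311--322.

\bibitem{Rav} D.~Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. 106 (1984), 351--414.

\bibitem{RV} J.~Rybicki and Y.~Verbitsky, \emph{Solvability of approximate agreement on graphs and simplicial complexes}, arXiv:2606.24666.

\bibitem{SZ} M.~Saks and F.~Zaharoglou, \emph{Wait-free $k$-set agreement is impossible: the topology of public knowledge}, SIAM J. Comput. 29 (2000), 1449--1483.

\bibitem{SH} V.~Saraph and M.~Herlihy, \emph{The relative power of composite loop agreement tasks}, arXiv:1506.03506.

\bibitem{Swan} A.~Swan, \emph{Oracle modalities}, preprint, 2024.

\end{thebibliography}

\end{document}
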